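\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{array,amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gs}{g^\star}
\newcommand{\Lg}{\log(2+M/n)}
\renewcommand{\Pr}{\mathbb{P}}

\title[Graphs and loopless digraphs with given degrees]{A short proof of the square-root comparison\\ between graphs and loopless digraphs with given degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G(d)$ count the simple graphs with degree sequence $d=(d_1,\dots,d_n)$, and let $D(d)$ count the loopless digraphs whose in- and out-degree sequences both equal $d$. Mehrdad proved that $G(d)\ge\sqrt{D(d)}\,e^{-Cn\log n\Lg}$ for graphical $d$ with $M$ edges, and conjectured that the factor $\log n$ can be dropped. We give a short, self-contained proof of a stronger statement: $e^{-n}\sqrt{D(d)}\le G(d)\le\sqrt{D(d)}$ whenever $\sum_vd_v$ is even. The proof is one injection. It cuts an arc out of each odd closed trail, choosing the arcs so that the degrees can only become less balanced.

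As a consequence, a uniformly random graph with degrees $d$ is close to its maximum-entropy $\beta$-model in the normalized cut metric as soon as $M/n\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Asymptotic formulas for the number of graphs with prescribed degrees require hypotheses on the degrees, such as sparsity \cite{MW91} or tameness \cite{BH13}. For $0$-$1$ matrices with prescribed margins there are good lower bounds with no such hypotheses \cite{Bar10,Gur15}. Mehrdad \cite{Meh26} recently carried these bounds over to graphs by comparing pairs of graphs with digraphs. Most of the work in that comparison goes into removing closed trails of odd length. We show that the odd trails can be kept. This shortens the proof and improves the bound.

\subsection{Setup}
For $d\in\Z_{\ge0}^n$ put $M=\frac12\sum_vd_v$.
\begin{itemize}[leftmargin=2em]
\item $G(d)$ counts the simple graphs on $[n]$ in which each vertex $v$ has degree $d_v$. The sequence $d$ is \emph{graphical} if $G(d)>0$.
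\item $D(d)$ counts the digraphs on $[n]$, without loops or repeated arcs, in which $d_v$ arcs enter and $d_v$ arcs leave each $v$. Directed $2$-cycles are allowed.
\end{itemize}
The main theorem of \cite{Meh26} (Theorem~1.2 there) says that, for an absolute constant $C$ and all graphical $d$,
\begin{equation}\label{eq:old}
G(d)\ \ge\ \sqrt{D(d)}\,\exp\big(-Cn\log n\,\Lg\big).
\end{equation}
It is a weakened form of the main conjecture of that paper.

\begin{conjecture}[{\cite[Conjecture~1.1]{Meh26}}]\label{conj}
For some absolute constant $C$, all graphical $d$ with positive entries satisfy $G(d)\ge\sqrt{D(d)}\,\exp(-Cn\Lg)$.
\end{conjecture}

\subsection{Main results}

\begin{theorem}[Section~\ref{sec:proof}]\label{thm:main}
For every $d\in\Z_{\ge0}^n$ with even sum,
\[
e^{-n}\sqrt{D(d)}\ \le\ G(d)\ \le\ \sqrt{D(d)}.
\]
\end{theorem}

Since $\Lg\ge\log2$, this proves Conjecture~\ref{conj} with $C=1/\log2$. It proves \eqref{eq:old} with $C=1/(\log2)^2$, the case $n=1$ being trivial. It also contains the bound for tame sequences in \cite[Theorem~1.3]{Meh26}. The proof consists of Lemma~\ref{lem:balance} and Section~\ref{sec:proof}, and quotes no other result.

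For the application, let $G_d$ be a uniformly random graph with degrees $d$, and let $w$ be the matrix of edge probabilities of the maximum-entropy $\beta$-model. Definitions are in Section~\ref{sec:conv}.

\begin{theorem}[Section~\ref{sec:conv}]\label{thm:conv}
If $d=d^{(n)}$ is graphical and $M/n\to\infty$, then $\|G_d-w\|_\square=o(M/n^2)$ in probability.
\end{theorem}

In \cite[Theorem~1.4]{Meh26} this is proved for strictly graphical $d$ with $M\gg n\log n\,\Lg$. The range $M/n\to\infty$ is obtained there conditionally on Conjecture~\ref{conj}.

\subsection{Relation to earlier work}
We take our starting point from \cite[Section~9]{Meh26}: set the $2$-cycles of a digraph aside, split the other arcs into closed trails in all possible ways, and colour the trails alternately. Alternate colouring goes back to Petersen \cite{Pet91}, and counting by pairing the edges at each vertex is the method of Schrijver \cite{Sch83}. From that point on the two proofs compare as follows.

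\begin{center}
\renewcommand{\arraystretch}{1.2}
{\small\begin{tabular}{@{}>{\raggedright\arraybackslash}p{0.46\textwidth}>{\raggedright\arraybackslash}p{0.46\textwidth}@{}}
\toprule
Mehrdad \cite{Meh26} & This paper\\
\midrule
Lemmas 9.1, 9.2: a correspondence with $2^{\#\text{trails}}$ decorations on each side, and moment bounds for the number of trails & the colouring of a trail records its direction, so the number of trails is never estimated\\
Lemma 9.3: odd trails are merged along chains of trails & one arc is cut from each odd trail\\
Lemma 9.5: odd components are joined by a switching, found by a parity argument on two Euler circuits & components play no role; Lemma~\ref{lem:balance} absorbs the change in the degrees\\
loss $\exp(O(n\log n\,\Lg))$ & loss $e^{n}$\\
\bottomrule
\end{tabular}}
\end{center}

The new ingredients are the rule for cutting (Step~1 of the proof) and the count of the cut trails (Step~4). Lemma~\ref{lem:balance} is known. It is a case of the monotonicity of $G$ under majorization, proved by Berger \cite{Ber12}; see also \cite[Section~2.3]{IMMPTZ}. We include its proof. The upper bound in Theorem~\ref{thm:main} also follows from the theorem of Borb\'enyi and Csikv\'ari \cite{BC20,CI20} that an Eulerian graph has at least as many Eulerian orientations as balanced red--blue colourings. The qualitative form of the lower bound, that $D(d)>0$ and an even sum force $G(d)>0$, is classical \cite{FHM65}.

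\section{Notation and tools}\label{sec:tools}

Relabelling the vertices changes neither count, so we assume
\[
d_1\le d_2\le\dots\le d_n.
\]
Graphs on $[n]$ are identified with their edge sets, and $\deg\Gamma$ is the degree sequence of $\Gamma$. A \emph{trail} is a walk that repeats no edge or arc. It is \emph{odd} or \emph{even} according to its length.

Our only tool says that lowering small degrees and raising large ones cannot increase the number of graphs.

\begin{lemma}[Balancing]\label{lem:balance}
Let $a\in\Z_{\ge0}^n$ have the same sum as $d$. Suppose that, for some $\tau\in[n]$, we have $a_v\le d_v$ for all $v<\tau$ and $a_v\ge d_v$ for all $v>\tau$. Then $G(a)\le G(d)$.
\end{lemma}
\begin{proof}
If $a\ne d$, choose $u,v$ with $a_u>d_u$ and $a_v<d_v$. Then $u\ge\tau\ge v$, so $d_u\ge d_v$ and $a_u\ge a_v+2$. Let $a'$ be obtained from $a$ by moving one unit from $u$ to $v$. It satisfies the same hypothesis and is closer to $d$, so by induction it suffices to show $G(a)\le G(a')$.

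In a graph with degrees $a$, let $S$ be the set of vertices outside $\{u,v\}$ that are adjacent to exactly one of $u,v$. Say $p$ of them are adjacent to $u$ and $q$ to $v$, so that $p-q=a_u-a_v\ge2$. Consider all graphs obtained by choosing afresh, for each vertex of $S$, which one of $u,v$ it is joined to. This class contains $\binom{p+q}{p}$ graphs with degrees $a$ and $\binom{p+q}{p-1}\ge\binom{p+q}{p}$ graphs with degrees $a'$. Distinct classes are disjoint, and summing over them gives the claim.
\end{proof}

\section{Cutting the odd trails}\label{sec:proof}

Let $X$ be a digraph counted by $D(d)$. Write $H$ for the graph formed by its $2$-cycles and $O$ for the set of its other arcs. The arcs of $O$ lie on distinct pairs of vertices, none of which is in $H$, so we may also regard them as edges. In $O$, the vertex $v$ has in-degree and out-degree $c_v=d_v-\deg_H(v)$.

A \emph{transition system} $T$ matches, at each vertex, the arcs of $O$ that enter with those that leave. The matched pairs are its \emph{transitions}, and following them splits $O$ into closed directed trails. There are $\prod_vc_v!$ transition systems. Give the pair $(X,T)$ the \emph{weight} $1/\prod_vc_v!$. The total weight of all pairs is then $D(d)$.

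\begin{proof}[Proof of Theorem~\ref{thm:main}]
We encode each pair $(X,T)$ by two graphs and a matching at each vertex. Any arbitrary choices are fixed once for each pair.

\smallskip
\emph{Step 1 (cut).} Since $|O|=2M-2|H|$ is even, the number of odd trails is even, say $2k$. Each arc goes up or down in the order of $[n]$, and ups and downs cannot alternate all the way round an odd trail. So every odd trail has consecutive arcs $x\to y\to z$ with $y$ strictly between $x$ and $z$. Choose such a pair of arcs and call $y$ the \emph{pivot} of the trail.

List the odd trails in nondecreasing order of pivot. In each of the first $k$, cut out the chosen arc that joins the pivot to a smaller vertex, and call this arc \emph{low}. In each of the last $k$, cut out the chosen arc that joins the pivot to a larger vertex, and call it \emph{high}. If $\tau$ is the pivot of the $k$th trail (any vertex if $k=0$), then
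\begin{equation}\label{eq:sep}
\text{all ends of low arcs are }\le\tau,\qquad\text{all ends of high arcs are }\ge\tau.
\end{equation}
Now every trail has positive even length, and $2k$ of the trails are open.

\smallskip
\emph{Step 2 (colour).} Colour each trail alternately red and blue. An open trail starts with red, and hence ends with blue. On a closed trail, the lexicographically first edge is red if and only if its arc goes up. Let $R$, $B$, $F$ be the sets of red, blue and high edges, and put
\[
G_1=H\cup F\cup R,\qquad G_2=H\cup F\cup B.
\]
Let $P$ consist of the transitions that contain no cut arc, with directions forgotten. At each vertex, $P$ is a partial matching between the red edges and the blue edges.

The code $(G_1,G_2,P)$ determines $(X,T)$. Indeed, $R=G_1\setminus G_2$ and $B=G_2\setminus G_1$. Following $P$ assembles these edges into the trails, and the colouring rule gives the direction of each trail. Closing each open trail by an arc from its last vertex to its first restores $O$ and $T$. Finally, $H$ consists of the edges of $G_1\cap G_2$ that carry no arc of $O$.

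\smallskip
\emph{Step 3 (degrees).} Let $s_v$ and $t_v$ be the numbers of cut arcs entering and leaving $v$. Of the $c_v$ transitions at $v$, exactly $s_v$ pair a cut arc with a red arc, exactly $t_v$ pair a blue arc with a cut arc, and the rest pair red with blue. Hence
\begin{equation}\label{eq:rb}
\deg_R(v)=c_v-t_v,\qquad\deg_B(v)=c_v-s_v.
\end{equation}
Write $s=s^-+s^+$ and $t=t^-+t^+$, where $-$ counts the low arcs and $+$ the high arcs. Then $\deg F=s^++t^+$, so
\[
\deg G_1=d+s^+-t^-,\qquad\deg G_2=d+t^+-s^-.
\]
Each of $s^\pm,t^\pm$ has sum $k$. By \eqref{eq:sep}, both degree sequences therefore satisfy the hypothesis of Lemma~\ref{lem:balance}. They also depend only on $(s,t)$: if each $v$ is listed $s_v$ times in increasing order, then by \eqref{eq:sep} the first half of the list is $s^-$ and the second half is $s^+$, and likewise for $t$. So for given $(s,t)$, at most $G(d)^2$ pairs $(G_1,G_2)$ occur.

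\smallskip
\emph{Step 4 (count).} Fix $s,t,G_1,G_2$. By \eqref{eq:rb} this fixes every $c_v$, and hence the weight. At $v$, the matching $P$ omits $s_v$ of the $c_v-t_v$ red edges and maps the others injectively to the $c_v-s_v$ blue edges. The number of ways to do this is
\[
\binom{c_v-t_v}{s_v}\frac{(c_v-s_v)!}{t_v!}\ \le\ \binom{c_v}{s_v}\frac{(c_v-s_v)!}{t_v!}\ =\ \frac{c_v!}{s_v!\,t_v!}.
\]
Since the encoding is injective, the pairs $(X,T)$ with these $s,t,G_1,G_2$ have total weight at most $\prod_v1/(s_v!\,t_v!)$. Therefore
\[
D(d)\ \le\ G(d)^2\sum_{s,t\in\Z_{\ge0}^n}\ \prod_{v=1}^n\frac1{s_v!\,t_v!}\ =\ e^{2n}\,G(d)^2,
\]
which is the lower bound.

\smallskip
For the upper bound, take any $G_1,G_2$ with degrees $d$, and let $H=G_1\cap G_2$. There are $\prod_vc_v!$ ways $P$ to match, at every vertex, all the red edges with all the blue edges. Direct the resulting closed trails by the rule of Step~2 and add $H$ as $2$-cycles. This gives a pair $(X,T)$ with no odd trail whose code is $(G_1,G_2,P)$. These pairs have total weight $G(d)^2$, so $G(d)^2\le D(d)$.
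\end{proof}

\begin{remark}[Why the pivots are needed]
Colouring an odd closed trail alternately leaves a red surplus and a blue deficit at one vertex, or the reverse. The degree errors of the two graphs are then opposite, and Lemma~\ref{lem:balance} cannot in general absorb both. Dropping an edge from both graphs, or adding it to both, gives errors of the same sign at its two ends. The pivots ensure that every dropped edge lies below every added edge.
\end{remark}

\section{Consequences: convergence whenever the average degree grows}\label{sec:conv}

Nothing in this section is needed for Theorem~\ref{thm:main}. Let $d$ be graphical and put $h(p)=-p\log p-(1-p)\log(1-p)$. Among symmetric matrices with entries in $[0,1]$, zero diagonal and row sums $d$, let $w$ maximize $\sum_{u<v}h(w_{uv})$, and let $\gs$ be the maximum. The \emph{$\beta$-model} $G_w$ contains each edge $uv$ independently with probability $w_{uv}$. For a graph $\Gamma$ with adjacency matrix $\gamma$, set
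\[
\|\Gamma-w\|_\square=\frac1{n^2}\max_{I,J\subseteq[n]}\Big|\sum_{u\in I,\,v\in J}(\gamma_{uv}-w_{uv})\Big|.
\]
This is the cut norm of the difference of the two step graphons.

We follow the transfer argument of \cite{CDS11} and \cite[Section~10]{Meh26}. It needs a lower bound on $D(d)$, which \cite[Theorem~6.1]{Meh26} derives from Gurvits' capacity inequality. We give an elementary proof instead. It combines Schrijver's pairing count \cite{Sch83} with repeated doubling, in the spirit of Csikv\'ari's use of $2$-lifts \cite{Csi17}.

\begin{lemma}[Digraphs and entropy]\label{lem:entropy}
$D(d)\ge e^{2\gs}\prod_v(8+8d_v)^{-1}$.
\end{lemma}
\begin{proof}
Let $\Lambda_k$ be the bipartite multigraph with vertices $v',v''$ for $v\in[n]$, and with $k$ labelled edges between $u'$ and $v''$ whenever $u\ne v$. Let $N_k$ count its edge sets that have degree $kd_v$ at both $v'$ and $v''$, for all $v$. Thus $N_1=D(d)$. We claim that
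\begin{equation}\label{eq:double}
N_{2k}\ \le\ N_k^2\prod_v4k(1+d_v).
\end{equation}
Here $N_{2k}$ counts the ordered pairs $(A,B)$ of edge sets of $\Lambda_k$ whose degrees add up to $2kd_v$ at $v'$ and $v''$, and $N_k^2$ counts those among them with $\deg A=\deg B$. Fix $A\cap B$ and $U=A\triangle B$. At $x\in\{v',v''\}$ the degree of $U$ is an even number $2c_x\le2kd_v$. The pairs $(A,B)$ are now the $2^{|U|}$ red--blue colourings of $U$, and $\deg A=\deg B$ means that the colouring is balanced at every vertex.

Each of the $\prod_x(2c_x-1)!!$ ways of pairing the edges of $U$ at every vertex splits $U$ into closed trails. These are even because $U$ is bipartite, so they can be coloured alternately, which gives a balanced colouring. A balanced colouring arises from at most $\prod_xc_x!$ pairings. Since $\binom{2c}c\ge4^c/(2\sqrt{c+1})$ and $\sum_xc_x=|U|$, the number of balanced colourings is at least
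\[
\prod_x\frac{(2c_x-1)!!}{c_x!}=\prod_x2^{-c_x}\binom{2c_x}{c_x}\ \ge\ 2^{|U|}\prod_v\frac1{4k(1+d_v)}.
\]
Summing over $A\cap B$ and $U$ proves \eqref{eq:double}.

Iterate \eqref{eq:double}, using $\sum_{j\ge0}2^{-j-1}=\sum_{j\ge0}j2^{-j-1}=1$. For every power of two $k$ this gives
\[
\frac1k\log N_k\ \le\ \log D(d)+\sum_v\log(8+8d_v).
\]
Now consider the polytope of matrices with entries in $[0,1]$, zero diagonal, and row and column sums $d$. If a point $z$ of it has dyadic rational entries, then, as $k\to\infty$ through powers of two,
\[
N_k\ \ge\ \prod_{u\ne v}\binom k{kz_{uv}}=\exp\Big(k\sum_{u\ne v}h(z_{uv})-o(k)\Big).
\]
The polytope has integral vertices, because the incidence matrix of a bipartite graph is totally unimodular. So its dyadic points are dense in it. Let $z\to w$, and note that $\sum_{u\ne v}h(w_{uv})=2\gs$.
\end{proof}

\begin{corollary}[Transfer]\label{cor:transfer}
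Let $L=n+\frac n2\log(8+16M/n)$. Then $G(d)\ge e^{\gs-L}$, and every set $\mathcal A$ of graphs satisfies $\Pr[G_d\in\mathcal A]\le e^L\,\Pr[G_w\in\mathcal A]$.
\end{corollary}
\begin{proof}
The first claim follows from Theorem~\ref{thm:main}, Lemma~\ref{lem:entropy} and Jensen's inequality. For the second, it is then enough to show that $\Pr[G_w=\Gamma]\ge e^{-\gs}$ for every $\Gamma$ with degrees $d$.

The function $\theta\mapsto\sum_{u<v}h\big(w_{uv}+\theta(\gamma_{uv}-w_{uv})\big)$ on $[0,1]$ is largest at $0$, so its right derivative there is at most $0$. Hence $\gamma_{uv}=w_{uv}$ whenever $w_{uv}\in\{0,1\}$, since otherwise that derivative would be $+\infty$. The derivative therefore equals
\[
\sum_{u<v:\ 0<w_{uv}<1}(\gamma_{uv}-w_{uv})\log\frac{1-w_{uv}}{w_{uv}}\ =\ -\log\Pr[G_w=\Gamma]-\gs.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Fix $0<\varepsilon\le1$. Under $G_w$, for given $I,J$, the sum in the definition of the cut norm is a sum of independent centred variables, one for each unordered pair. Each is at most $2$ in absolute value, and their total variance is at most $4M$. By Bernstein's inequality, the sum has absolute value at least $\varepsilon M$ with probability at most
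\[
2\exp\Big(-\frac{\varepsilon^2M^2}{8M+4\varepsilon M/3}\Big)\le2e^{-\varepsilon^2M/10}.
\]
There are $4^n$ choices of $(I,J)$, so Corollary~\ref{cor:transfer} gives
\[
\Pr\big[\|G_d-w\|_\square\ge\varepsilon M/n^2\big]\ \le\ 2\exp\big(n\log4+L-\varepsilon^2M/10\big).
\]
This tends to $0$, because $M/n\to\infty$ implies $n+L=o(M)$.
\end{proof}

\section{Limitations and consistency checks}

\begin{itemize}[leftmargin=2em]
\item \emph{Parity.} The even sum is used only in Step~1, to get equally many low and high arcs. It is necessary, since $G(1,1,1)=0$ and $D(1,1,1)=2$.
\item \emph{A small case.} For $d=(1,1,1,1,1,1)$, the digraphs are the $265$ derangements of six points. Those with only even cycles number $225=G(d)^2$, as Section~\ref{sec:proof} predicts. The other $40$ consist of two triangles. For $1\to2\to3\to1$ and $4\to5\to6\to4$, the low arc is $1\to2$ and the high arc is $5\to6$. The graphs are $G_1=\{23,46,56\}$ and $G_2=\{13,45,56\}$, with degrees $(0,1,1,1,1,2)$ and $(1,0,1,1,2,1)$.
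\item \emph{The remaining loss.} For $d=(1,\dots,1)$ with $n$ even, $G(d)/\sqrt{D(d)}$ has order $n^{-1/4}$, so $e^{-n}$ cannot be replaced by a constant. The sharp form $G(d)\ge cM^{-1/4}\sqrt{D(d)}$ mentioned in \cite{Meh26} is not proved here.
\end{itemize}

\end{document}
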